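\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering,margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Bzero}{\mathbf{0}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sfill}{\operatorname{sfill}}

\begin{document}

\title[A signature rule for the quantum alcove model]{A signature rule for the quantum alcove model and its applications}
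\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart and Lubovsky defined affine crystal operators on the quantum alcove model. In types $A$ and $C$, they showed that a filling map identifies this model with a tensor product of column shape Kirillov-Reshetikhin crystals, with the last arrow of each $0$-string removed. We give a short, self-contained proof of these results. We let paths in the quantum Bruhat graph start anywhere, and we attach to each path a word on which the crystal operators act by the ordinary signature rule. In the second part of the paper, a single argument treats both types and derives the bijectivity of the filling map from the crystal structure.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{alcove model} of Lenart and Postnikov \cite{LP1,LP2} describes highest weight crystals by folded sequences of alcoves. It is closely related to Littelmann's paths \cite{Li} and to the galleries of Gaussent and Littelmann \cite{GL}. Lenart and Lubovsky \cite{LL} replaced the Bruhat order in this model with the \emph{quantum Bruhat graph} \cite{BFP}, and obtained the \emph{quantum alcove model}. They proved that it carries crystal operators $e_p,f_p$ for all nodes $p$ of the affine Dynkin diagram. They then proved that, in types $A$ and $C$, the filling map of \cite{Le12} is an isomorphism onto the graph of dual Demazure arrows in a tensor product $B$ of column shape \emph{Kirillov-Reshetikhin (KR) crystals}. These results are Theorems~\ref{thm:operators} and~\ref{thm:main} below.

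The original proof has two parts. The first studies a piecewise linear graph through a dozen lemmas and propositions, with a separate discussion of $p=0$. It rests on the diamond lemmas of \cite{LNSSS1}, which come from a lift to the affine Weyl group. The second part is done type by type. It uses explicit criteria for the edges of the quantum Bruhat graph to follow individual entries of permutations. It also imports the bijectivity of the filling map from \cite{Le12}, where inverse algorithms are constructed. Later work gave a uniform isomorphism based on level-zero paths, together with a formula for the energy function \cite{LNSSS2}, independence of the alcove path \cite{LL2}, and filling maps in types $B$ and $D$ \cite{BLS}. We neither use nor reprove these later results.

In this paper we give a simpler proof of the theorems of \cite{LL}. We allow the path in the quantum Bruhat graph to start at any element $w_0$ of the Weyl group $W$. To such a path we attach a word in $+,-,0$, whose first letter records $w_0$. Each crystal operator then reverses one letter of this word, chosen by the signature rule. The rule is the same for all $p$, and the resulting graph is connected.

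In the second part of the paper we compare this word with the signature of a filling. The only type-specific property of the alcove path that we need is that the walls belonging to one column pass through a common point. We find that the enlarged graph is a covering of a graph $W\otimes B$. For a single tensor factor the latter is connected, and one fiber is a single point, so the covering is a bijection. Restricting to $w_0=1$ gives the theorem, and the dual Demazure condition is just the cancellation of the first letter. Beyond standard facts about root systems and alcoves, we quote only what is needed to state the theorem: the chains of roots, and the description of KR crystals by columns.

Several ingredients have earlier sources. Defining root operators by reflecting a segment goes back to \cite{Li,GL,LP2}, and Lubovsky and Scrimshaw \cite{LS} gave a signature rule for the classical alcove model. Paths with an arbitrary starting point appear in \cite{FM,LNS,KLN}. In particular, Feigin and Makedonskyi \cite{FM} used Weyl modules to show that their number does not depend on that point. Proving connectedness by repeatedly moving to the end of a string is a standard device, cf.\ \cite{AK}. The known auxiliary results that we use are credited, and reproved, where they occur. What we add is the word of a path, the isomorphism with $W\otimes B$, and the covering argument.

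\section{Background}

Let $\Phi$ be an irreducible root system of rank $r$, with positive roots $\Phi^+$, simple roots $\alpha_1,\dots,\alpha_r$, and fundamental weights $\omega_1,\dots,\omega_r$. Let $W$ be its Weyl group, $\ell$ the length function, and $\rho$ the half sum of the positive roots. Let $\widetilde\alpha$ be the highest root, and put $\alpha_0:=-\widetilde\alpha$. For $p\in\{0,\dots,r\}$ we write $s_p:=s_{\alpha_p}$ and
\[
\sgn_p(w):=\sgn(w^{-1}\alpha_p),\qquad\text{so that}\qquad \sgn_p(s_pw)=-\sgn_p(w).
\]
Signs are identified with $\pm1$. Whenever $p$ is fixed, we abbreviate $\alpha:=\alpha_p$ and $\delta:=\delta_{p,0}$.

The \emph{quantum Bruhat graph} has vertex set $W$. For $\beta\in\Phi^+$, it has an edge $w\to ws_\beta$ when $\ell(ws_\beta)-\ell(w)$ equals $1$ or $1-2\inner{\rho}{\beta^\vee}$. The following is a form of the diamond lemmas in \cite{LNSSS1}. We prove it by a direct computation with what is essentially the semi-infinite length, cf.\ \cite{Lu}.

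\begin{lemma}\label{lem:edge}
Fix $p$, and let $w\in W$ and $\beta\in\Phi^+$.
\begin{enumerate}
\item If $w\beta=\alpha$, then $w\to ws_\beta=s_pw$ is an edge.
\item If $w\beta\ne\pm\alpha$ and $w\to ws_\beta$ is an edge, then $\sgn_p(ws_\beta)\ge\sgn_p(w)$. In the case of equality, $s_pw\to s_pws_\beta$ is also an edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(\gamma)$ be $1$ for a negative root $\gamma$ and $0$ for a positive one. Put
\[
D(w,\beta):=\ell(ws_\beta)-\ell(w)+2\chi(w\beta)\inner{\rho}{\beta^\vee}.
\]
Recall that $\ell(ws_\beta)>\ell(w)$ exactly when $w\beta>0$, and that $\ell(s_\beta)\le2\inner{\rho}{\beta^\vee}-1$ \cite[Lemma 4.3]{BFP}. Hence $D(w,\beta)\ge1$, with equality exactly when $w\to ws_\beta$ is an edge.

For $p\ne0$, the reflection $s_p$ changes the sign of no root other than $\pm\alpha$. Also, $\inner{\gamma}{\widetilde\alpha^\vee}\in\{0,1\}$ for every positive root $\gamma\neq\widetilde\alpha$, and $s_0\gamma<0$ if the value is $1$. So for every $p$ we have
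\begin{equation}\label{eq:chi}
\chi(s_p\gamma)-\chi(\gamma)=-\delta\inner{\gamma}{\alpha^\vee}+
\begin{cases}\pm1&\text{if }\gamma=\pm\alpha,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Summing over $\gamma\in w\Phi^+$ gives
\begin{equation}\label{eq:length}
\ell(s_pw)-\ell(w)=-2\delta\inner{w\rho}{\alpha^\vee}+\sgn_p(w).
\end{equation}
If $w\beta=\alpha$, then $\chi(w\beta)=\delta$, and \eqref{eq:length} gives $D(w,\beta)=1$. This proves (1). If $w\beta\ne\pm\alpha$, apply \eqref{eq:length} to $w$ and $ws_\beta$, and \eqref{eq:chi} to $w\beta$. The terms containing $\delta$ cancel, because $ws_\beta\rho=w\rho-\inner{\rho}{\beta^\vee}w\beta$. We obtain
\[
D(s_pw,\beta)=D(w,\beta)+\sgn_p(ws_\beta)-\sgn_p(w).
\]
Since the left side is at least $1$, this proves (2).
\end{proof}

The next lemma is due to Hivert, Schilling, and Thi\'ery \cite[Theorem 4.2]{HST}.

\begin{lemma}\label{lem:reach}
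The directed graph on $W$ with an arrow from $w$ to $s_pw$ whenever $\sgn_p(w)=+$, for $0\le p\le r$, is strongly connected.
\end{lemma}

\begin{proof}
Write $\sum_{p=0}^rn_p\alpha_p=0$ with all $n_p>0$. Give the $p$-arrow leaving $w$ the positive weight $n_p\inner{w\rho}{\alpha_p}$. At each vertex $w$, the outgoing weight minus the incoming weight is $\sum_pn_p\inner{w\rho}{\alpha_p}=0$. No arrow leaves the set of vertices reachable from a given one, so no arrow enters it. This set is therefore stable under all $s_p$, and equals $W$.
\end{proof}

\subsection{The signature rule}\label{sec:signature}

Given a word in $+,-,0$, ignore the zeros and cancel adjacent pairs $-+$ for as long as possible. The surviving letters form the \emph{signature} $+^x-^y$. The operator $f$ reverses the rightmost surviving $+$, and $e$ reverses the leftmost surviving $-$. The result is $\Bzero$ if there is no such letter. These operators keep the cancelled pairs, and they are inverse to each other. We will use two immediate properties.
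\begin{itemize}
\item[(S1)] Consider the partial sums of the word, starting from $0$. Their maximum is $x$ and their final value is $x-y$. The surviving pluses are the steps that set a new record. The leftmost surviving minus is the step after the last visit to the maximum.
\item[(S2)] For the letter reversed by $e$ or $f$, the nearest nonzero letter on its left, if any, is $+$. The nearest nonzero letter on its right, if any, is $-$.
\end{itemize}

\subsection{Kirillov-Reshetikhin crystals}\label{sec:KR}

In type $A_{n-1}$ the alphabet is $1<\dots<n$. In type $C_n$ it is $1<\dots<n<\overline n<\dots<\overline1$. Let $v_1,\dots,v_n$ be the coordinate vectors, taken modulo their sum in type $A$, and let $v_{\overline x}:=-v_x$. The group $W$ permutes the letters, and $\omega_c=v_1+\dots+v_c$. We have $\alpha_p=v_p-v_{p+1}$ for $0<p<n$. Moreover, $\alpha_0=v_n-v_1$ in type $A$, while $\alpha_0=-2v_1$ and $\alpha_n=2v_n$ in type $C$.

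A \emph{column} $C$ is a set of letters, with weight $\wt(C):=\sum_{x\in C}v_x$. A \emph{filling} is a sequence of columns. To form its \emph{$p$-word}, read the columns from left to right, each in decreasing order, and write $\inner{v_x}{\alpha_p^\vee}$ for the entry $x$. In type $A$ with $p=0$, a column containing both $1$ and $n$ is skipped. The operators $e_p,f_p$ act by the signature rule, where reversing a sign replaces $x$ with $s_p(x)$. As usual, $\varepsilon_p$ and $\varphi_p$ count how many times they can be applied.

Call a column \emph{extremal} if it contains no pair $x,\overline x$. An extremal column has at most two nonzero signs, and opposite ones occur in the order $-+$. This gives the following.
\begin{itemize}
\item[(E)] After cancellation within itself, an extremal column $C$ contributes $|a|$ copies of the sign of $a=\inner{\wt(C)}{\alpha_p^\vee}$. Reversing all of them turns $C$ into $s_pC$.
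\end{itemize}

In type $A_{n-1}^{(1)}$, the KR crystal $B^{c,1}$ consists of all columns of height $c$. In type $C_n^{(1)}$, it consists of the \emph{Kashiwara-Nakashima (KN) columns} of height $c$ \cite{KN}, which we describe following Sheats \cite{Sh}. Scan the letters $x=n,\dots,1$. Call $x$ \emph{double} if $x,\overline x\in C$, and \emph{absent} if neither lies in $C$. An absent letter is \emph{used} if it is preceded in the scan by more double letters than used ones. Then $C$ is a KN column when it has as many used letters as double ones. Its \emph{splitting} is the pair of extremal columns $(lC,rC)$. Here $lC$ is obtained by replacing the double letters with the used ones, and $rC$ by doing the same to their barred versions.

In both types, $B^{c,1}$ without its $0$-arrows is the highest weight crystal $B(\omega_c)$. In particular, every element is joined to the column $\{1,\dots,c\}$ by arrows with $p\ne0$.

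The next fact is part of the standard theory of KN columns, and is quoted in \cite{LL} from \cite[Theorem 5.1]{Ka}. We include a verification that also covers $p=0$.

\begin{proposition}\label{prop:split}
Splitting is injective. It doubles each sign of the $p$-signature, and turns $f_p$ into $f_p^2$.
\end{proposition}

\begin{proof}
Say that $x$ is in state $1$ or $-1$ if $C$ contains only $x$ or only $\overline x$, and in state $\mathsf D$ or $\mathsf A$ if $x$ is double or absent. The $x$th coordinates of $\wt(lC)$ and $\wt(rC)$ are $\pm(1,1)$ in state $\pm1$, and $(-1,1)$ in state $\mathsf D$. In state $\mathsf A$ they are $(1,-1)$ if $x$ is used, and $(0,0)$ if not. This gives injectivity. Let $(a,a')$ be the pairings of these two weights with $\alpha_p^\vee$. For $0<p<n$, the $p$-arrows change the states of $(p,p+1)$ as follows, where $X\in\{\mathsf D,\mathsf A\}$:
\[
(1,X)\to(X,1),\qquad (X,-1)\to(-1,X),\qquad (1,-1)\to(\mathsf A,\mathsf D)\to(-1,1).
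\]
They do not affect which other letters are used. An arrow of the first two kinds starts with $a,a'\ge0$ and $a+a'=2$, and applies $s_p$ to both columns. Along the third string, $s_p$ is applied to $rC$ and then to $lC$, and $(a,a')$ runs through $(2,2),(2,-2),(-2,-2)$. In the five remaining states $a=-a'\le0$, so all signs cancel. For $p=0$ or $n$, an arrow exchanges the states $\pm1$ of the letter $1$ or $n$, and applies $s_p$ to both columns. In the other states we again have $a=-a'\le0$. The claims now follow from (E).
\end{proof}

For a partition $\lambda$ with conjugate $\lambda'$, let $B=B^{\otimes\lambda}:=B^{\lambda_1',1}\otimes B^{\lambda_2',1}\otimes\cdots$, viewed as a set of fillings. An arrow $b\to f_p(b)$ is \emph{dual Demazure} if $p\neq0$ or $\varphi_0(b)\ge2$. In type $A$, put $d:=1$ and $\widehat b:=b$. In type $C$, put $d:=2$ and let $\widehat b$ be obtained by splitting each column of $b$. In both types, $b\mapsto\widehat b$ is injective, repeats each sign of the signature $d$ times, and turns $e_p,f_p$ into $e_p^d,f_p^d$.

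\section{The quantum alcove model}

In this section the root system is arbitrary.

\subsection{$\lambda$-chains and admissible subsets}\label{sec:chains}

Let $H_{\beta,l}$ be the hyperplane $\inner{x}{\beta^\vee}=l$, and $s_{\beta,l}$ the reflection in it. The hyperplanes with $l\in\mathbb Z$ cut out the \emph{alcoves}. The fundamental alcove $A_\circ$ is given by $0<\inner{x}{\beta^\vee}<1$ for all $\beta\in\Phi^+$. To save signs, we apply $x\mapsto-x$ to all alcoves and hyperplanes of \cite{LL}. This does not change the chains, subsets, or weights defined below.

Fix a dominant weight $\lambda$ and a shortest sequence of adjacent alcoves
\[
E_0=-A_\circ,\ E_1,\ \dots,\ E_m=\lambda-A_\circ .
\]
It crosses, once each, the hyperplanes $H_{\beta,l}$ with $\beta\in\Phi^+$ and $0\le l<\inner{\lambda}{\beta^\vee}$. Let $H_{\beta_i,l_i}$ be the $i$th one. Then $\beta_i$ points from $E_{i-1}$ to $E_i$, and $l_i$ is the number of $j<i$ with $\beta_j=\beta_i$. The sequence $\Gamma=(\beta_1,\dots,\beta_m)$ is called a \emph{$\lambda$-chain}.

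\begin{definition}
A \emph{walk} is a sequence $\bw=(w_0,\dots,w_m)$ in $W$ such that, for each $i\in[m]$, either $w_i=w_{i-1}$, or $w_i=w_{i-1}s_{\beta_i}$ and $w_{i-1}\to w_i$ is an edge of the quantum Bruhat graph. Let $J=J(\bw)$ be the set of $i$ of the second kind, and let $\W(\Gamma)$ be the set of walks. The sets $J(\bw)$ with $w_0=1$ are the \emph{admissible subsets}. We identify them with their walks, and denote their collection by $\A(\Gamma)$.
\end{definition}

Given a walk, define
\[
u_i:=w_0\prod_{j\in J,\ j\le i}s_{\beta_j,l_j},\qquad F_i:=u_i(E_i),\qquad \gamma_i:=w_{i-1}\beta_i,\qquad \mu:=u_m(\lambda),
\]
where the product is taken in increasing order of $j$. The affine map $u_i$ has linear part $w_i$, and $\mu$ is the \emph{weight} of the walk. The \emph{folded path} $F_0,\dots,F_m$ goes from $-w_0A_\circ$ to $\mu-w_mA_\circ$. The hyperplane $u_{i-1}(H_{\beta_i,l_i})$ is a wall of $F_{i-1}$, and $\gamma_i$ points out through it. The folded path crosses this wall if $i\notin J$, while $F_i=F_{i-1}$ if $i\in J$.

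\subsection{Crystal operators}\label{sec:operators}

Fix $p$ and a walk. Put
\[
\sigma_i:=\sgn_p(w_i),\qquad I:=\{i\in[m]:\gamma_i=\pm\alpha\},\qquad \widehat I:=I\cup\{m+1\}.
\]
For $i\in I$ we have $\gamma_i=\sigma_{i-1}\alpha$, and $i\in J$ exactly when $\sigma_i\ne\sigma_{i-1}$. Define the \emph{levels} $L_i$ by
\[
u_{i-1}(H_{\beta_i,l_i})=H_{\alpha,L_i}\quad(i\in I),\qquad L_{m+1}:=\inner{\mu}{\alpha^\vee}.
\]
In \cite{LL}, the level $L_i$ is written $\sgn(\alpha)l_i^J$, and the position $m+1$ is called $\infty$.

We now recall the operators of \cite[Section 3.2]{LL}, so let $w_0=1$. The graph $g_\alpha$ is the polygonal line that starts at height $-\sgn(\alpha)/2$, changes height by $\sigma_{i-1}/2$ and then by $\sigma_i/2$ for each successive $i\in I$, and finally changes height by $\sigma_m/2$. Let $G$ be its maximum.
\begin{itemize}
\item If $G>\delta$, let $k'$ be the first element of $\widehat I$ of level $G$, and $k$ its predecessor in $\widehat I$. Set $f_p(J):=(J\setminus\{k'\})\cup\{k\}$.
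\item If $G\ge\delta$ and $G>L_{m+1}$, let $k$ be the last element of $I$ of level $G$, and $k'$ its successor in $\widehat I$. Set $e_p(J):=(J\setminus\{k\})\cup(\{k'\}\cap[m])$.
\end{itemize}
In all other cases the operators give $\Bzero$.

\begin{theorem}[\cite{LL}]\label{thm:operators}
Let $J$ be admissible. The positions $k,k'$ above exist, and the following hold.
\begin{enumerate}
\item Each of $f_p(J)$ and $e_p(J)$ is admissible or $\Bzero$. For admissible $J'$, we have $f_p(J)=J'$ if and only if $e_p(J')=J$.
\item If $f_p(J)\neq\Bzero$, then $\mu(f_p(J))=\mu(J)-\alpha_p$. If $G\ge\delta$, then
\[
\varphi_p(J)=G-\delta,\qquad \varepsilon_p(J)=G-\inner{\mu(J)}{\alpha_p^\vee}.
\]
Otherwise both numbers are zero.
\end{enumerate}
\end{theorem}

\subsection{Proofs}\label{sec:proofs}

We return to an arbitrary walk. The alcove $F_i$ lies in a strip $|\inner{x}{\alpha^\vee}-a_i|<\frac12$ for a unique $a_i\in\mathbb Z+\frac12$. Define
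\[
h_i:=a_i+\tfrac12\sigma_i,\qquad M:=\max(h_0,\dots,h_m),\qquad t_0:=\sigma_0,\qquad t_i:=h_i-h_{i-1}\quad(i\in[m]).
\]
We call $t_0t_1\cdots t_m$ the \emph{$p$-word} of the walk.

\begin{lemma}\label{lem:word}
We have $h_0=0$, and $L_i=h_{i-1}$ for $i\in\widehat I$. For $i\in[m]$,
\[
t_i=\sigma_i\quad\text{if }i\in I,\qquad\qquad t_i=\tfrac12(\sigma_i-\sigma_{i-1})\in\{0,+\}\quad\text{if }i\notin I.
\]
\end{lemma}

\begin{proof}
The descriptions of $F_0$ and $F_m$ give $a_0=-\frac12\sigma_0$ and $a_m=L_{m+1}-\frac12\sigma_m$. Let $i\in I$. Since $\sigma_{i-1}\alpha$ points out of $F_{i-1}$ through $H_{\alpha,L_i}$, we have $L_i=a_{i-1}+\frac12\sigma_{i-1}=h_{i-1}$. Either the path crosses this wall and $\sigma_i=\sigma_{i-1}$, or it stays and $\sigma_i=-\sigma_{i-1}$. In both cases $a_i=L_i+\frac12\sigma_i$, so $t_i=\sigma_i$. If $i\notin I$, then $a_i=a_{i-1}$, and $\sigma_i\ge\sigma_{i-1}$ by Lemma~\ref{lem:edge}\,(2).
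\end{proof}

We record three consequences.
\begin{itemize}
\item[(W1)] The sign $\sigma_i$ is the last nonzero letter among $t_0,\dots,t_i$.
\item[(W2)] If $i\in[m]$ and $t_i\ne0$, then $i\in I$, except possibly when $\sigma_{i-1}=-$ and $t_i=+$.
\item[(W3)] We have $M=L_i$ for some $i\in\widehat I$. Indeed, the last visit of $h$ to $M$ is followed by a minus or by the end of the word.
\end{itemize}

\begin{definition}\label{def:walkop}
Let $t_k$ be the letter that $f$ (resp.\ $e$) reverses in the $p$-word of $\bw$. Let $k'$ be the position of the next nonzero letter, or $m+1$ if there is none. Define $f_p(\bw)$ (resp.\ $e_p(\bw)$) by replacing $w_i$ with $s_pw_i$ for $k\le i<k'$. If there is no letter to reverse, the result is $\Bzero$.
\end{definition}

\begin{proposition}\label{prop:flip}
When nonzero, $f_p(\bw)$ and $e_p(\bw)$ are walks, whose $p$-words differ from that of $\bw$ only by the reversal of $t_k$. Hence $e_p$ and $f_p$ are inverse to each other. The elements of $\{k,k'\}\cap[m]$ lie in $I$, and they are the only positions whose membership in $J$ changes.
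\end{proposition}

\begin{proof}
We check the steps that are affected. If $k<i<k'$, then $t_i=0$, so $i\notin I$ and $\sigma_{i-1}=\sigma_i$. By Lemma~\ref{lem:edge}\,(2) the reflected step is allowed, and its letter is again $0$.

If $k=0$, then $t_0$ is reversed by definition. If $k\ge1$, then $\sigma_{k-1}=+$ by (S2) and (W1). So $k\in I$ and $w_{k-1}\beta_k=\alpha$. By Lemma~\ref{lem:edge}\,(1), both $w_{k-1}$ and $s_pw_{k-1}$ may follow $w_{k-1}$. We exchange these two choices, which reverses $t_k=\sigma_k$.

If $k'\le m$, then $t_{k'}=-$ by (S2). So $k'\in I$ and $w_{k'}\beta_{k'}=-\alpha$. By Lemma~\ref{lem:edge}\,(1) applied to $s_pw_{k'}$, both $w_{k'}$ and $s_pw_{k'}$ may precede $w_{k'}$. We exchange these two choices, which keeps $t_{k'}=\sigma_{k'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:operators}]
Let $w_0=1$, so that $t_0=+$ for $p\ne0$ and $t_0=-$ for $p=0$. By the proof of Lemma~\ref{lem:word}, the vertices of $g_\alpha$ have heights $a_0$, then $h_{i-1}$ and $\frac12(h_{i-1}+h_i)$ for each $i\in I$, and finally $h_m$. By (W3), $G=\max(M,a_0)$. Thus $G=M$, except that $G=\frac12$ when $p=0$ and $M=0$.

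In this exceptional case no plus survives, and $t_0$ is the leftmost surviving minus. So neither operator of Definition~\ref{def:walkop} gives a walk starting at $1$. In all other cases $M\ge\delta$, and $t_0$ is either a surviving plus or a cancelled minus. By (S1), the other surviving letters form $+^{M-\delta}-^{M-h_m}$.

If $M>\delta$, then $f$ reverses $t_k$, where $k$ is the first index with $h_k=M$. By Lemma~\ref{lem:word} and Proposition~\ref{prop:flip}, $k'$ is the first element of $\widehat I$ of level $M$, and $k$ is its predecessor. The signs $\sigma_i$ show that $k\notin J$ and $k'\in J\cup\{m+1\}$. Similarly, if $M>h_m$, then $e$ reverses $t_k$, where $k-1$ is the last index with $h_{k-1}=M$. So $k$ is the last element of $I$ of level $M$, and $k'$ is its successor. This time $k\in J$ and $k'\notin J$.

We have shown that the operators of Section~\ref{sec:operators} are those of Definition~\ref{def:walkop}, restricted to the walks that start at $1$. This gives (1) and the formulas for $\varphi_p$ and $\varepsilon_p$. Finally, adding or removing $i\in I$ multiplies $u_m$ on the left by $s_{\alpha,L_i}$. Doing this for $k'$ (if $k'\le m$) and then for $k$, we see that $f_p$ changes $\mu$ by a multiple of $\alpha$. Since $\inner{\mu}{\alpha^\vee}=h_m$ drops by $2$, the change is $-\alpha$.
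\end{proof}

\begin{example}\label{ex:A}
We take the running example of \cite{LL}, in type $A_2$ with $\lambda=(3,2,0)$. Writing $(i,j)$ for $v_i-v_j$, let
\[
\Gamma=\bigl((2,3),(1,3),(2,3),(1,3),(1,2),(1,3)\bigr),\qquad J=\{1,2,3,5\}.
\]
The walk and two of its words are
\[
\begin{array}{c|ccccccc}
i&0&1&2&3&4&5&6\\ \hline
w_i&123&132&231&213&213&123&123\\
p=2&+&-&+&0&+&0&0\\
p=0&-&0&+&-&0&0&-
\end{array}
\]
For $f_2$ we have $(k,k')=(4,7)$, so $f_2(J)=\{1,2,3,4,5\}$. For $e_0$ we have $(k,k')=(3,6)$, so $e_0(J)=\{1,2,5,6\}$. The only plus of the $0$-word cancels $t_0$, so $f_0(J)=\Bzero$.
\end{example}

\subsection{Connectedness}

We view $\W(\Gamma)$ as a colored directed graph, with arrows $\bw\to f_p(\bw)$. The next two statements will replace the inverse algorithms of \cite{Le12}.

\begin{proposition}\label{prop:connected}
Every walk is connected in $\W(\Gamma)$ to the constant walk $(1,\dots,1)$.
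\end{proposition}

\begin{proof}
Let $j=j(\bw):=\min(J\cup\{m+1\})$. Given $p$ with $\sgn_p(w_0)=+$, apply $f_p$ as often as possible, and call the result $\bw'$. Each $w_i'$ is $w_i$ or $s_pw_i$, so it is determined by its sign. The letters $t_0,\dots,t_{j-1}$ are pluses or zeros, so all these pluses survive and get reversed. By (W1), $w_0'=\dots=w_{j-1}'=s_pw_0$, and hence $j(\bw')\ge j$. Suppose in addition that $j\le m$ and $\gamma_j=\alpha_p$. Then $t_j=-$ is not reversed, so $w_j'=w_j=s_pw_0$, and $j(\bw')>j$.

By Lemma~\ref{lem:reach}, a sequence of such moves leads to a walk with $w_0=1$, without decreasing $j$. If now $j\le m$, the edge $1\to s_{\beta_j}$ forces $\gamma_j=\beta_j$ to be a simple root, so one more move increases $j$. Repeating this, we reach $w_0=1$ and $j=m+1$.
\end{proof}

\begin{lemma}\label{lem:top}
The only admissible subset of weight $\lambda$ is the empty set.
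\end{lemma}

\begin{proof}
Each of the $m$ hyperplanes $H_{\beta_i,l_i}$ strictly separates $F_0=-A_\circ$ from the point $\lambda$. If $\mu=\lambda$, then $\lambda$ lies in the closure of $F_m$, so the folded path crosses all of them. But it makes only $m-|J|$ crossings.
\end{proof}

\section{The quantum alcove model in types $A$ and $C$}

We treat the two types together, using the notation of Section~\ref{sec:KR}.

\subsection{The filling map}

For letters $x\ne y$, write $(x,y)$ for $v_x-v_y$. We use the following $\omega_c$-chains $\Gamma(c)$, from \cite{LP1} and \cite{Le10} respectively. In type $A_{n-1}$, the chain $\Gamma(c)$ lists
\[
(i,c+1),\dots,(i,n)\qquad\text{for }i=c,\dots,1.
\]
In type $C_n$, we have $\Gamma(c)=\Gamma_l(c)\Gamma_r(c)$. Here $\Gamma_l(c)$ lists
\[
(i,c+1),\dots,(i,n),\ (i,\overline\imath),\ (i,\overline n),\dots,(i,\overline{c+1}),\ (i,\overline{i-1}),\dots,(i,\overline1)\qquad\text{for }i=c,\dots,1,
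\]
and $\Gamma_r(c)$ lists $(i,\overline{i-1}),\dots,(i,\overline1)$ for $i=c,\dots,2$. As in \cite{LL}, we identify a partition $\lambda$ with the weight $\omega_{\lambda_1'}+\omega_{\lambda_2'}+\cdots$, and use the $\lambda$-chain $\Gamma:=\Gamma(\lambda_1')\Gamma(\lambda_2')\cdots$.

Cut $\Gamma$ into $N=d\lambda_1$ \emph{blocks}. These are the factors $\Gamma(c)$ in type $A$, and the factors $\Gamma_l(c)$ and $\Gamma_r(c)$ in type $C$; the block $\Gamma_r(1)$ is empty. Let block $q$ occupy the positions $i_{q-1}<i\le i_q$, with $i_0=0$, and let $c_q$ be its value of $c$. The \emph{sorted filling} of a walk, defined in \cite{Le12} for $w_0=1$, is
\[
\sfill(\bw):=C_1\cdots C_N,\qquad C_q:=\{w_{i_q}(1),\dots,w_{i_q}(c_q)\}.
\]
Each $C_q$ is an extremal column of weight $w_{i_q}\omega_{c_q}$.

\begin{theorem}[\cite{Le12,LL}]\label{thm:main}
In types $A$ and $C$, the equation $\sfill(J)=\widehat b$ defines a weight-preserving bijection $J\mapsto b$ from $\A(\Gamma)$ to $B=B^{\otimes\lambda}$. We have $f_p(J)\ne\Bzero$ if and only if there is a dual Demazure arrow $b\to f_p(b)$, and in that case $f_p(J)\mapsto f_p(b)$.
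\end{theorem}

We will prove a stronger statement. Let $W\otimes B$ be the set of pairs $w\otimes b$ with $w\in W$ and $b\in B$. The $p$-word of such a pair is $\sgn_p(w)$ followed by the $p$-word of $b$. The operators $e_p,f_p$ act by the signature rule, where reversing the first sign replaces $w$ with $s_pw$.

\begin{theorem}\label{thm:extended}
For every walk $\bw$ there is a unique $b\in B$ with $\sfill(\bw)=\widehat b$. The map
\[
\Psi:\W(\Gamma)\to W\otimes B,\qquad \Psi(\bw):=w_0\otimes b,
\]
is a bijection that commutes with all $e_p$ and $f_p$.
\end{theorem}

\begin{example}
In Example~\ref{ex:A}, the blocks end at positions $2,4,6$. So $\sfill(J)=\{2,3\}\{1,2\}\{1\}$ and $\sfill(f_2(J))=\{2,3\}\{1,3\}\{1\}$, in agreement with the signature rule for fillings.

In type $C_2$ with $\lambda=\omega_2$, we have $\Gamma=\bigl((2,\overline2),(2,\overline1),(1,\overline1)\mid(2,\overline1)\bigr)$. The subset $\{1\}$ has $1$-word $+\,0+0\,+$, which gives the $1$-string $\{1\}\to\{1,4\}\to\{1,2\}$. The three fillings are the splittings of the KN columns $\{1,\overline2\}\to\{2,\overline2\}\to\{2,\overline1\}$.
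\end{example}

\subsection{Proofs}

The idea is that the partial weights of the filling are points on the folded path, and these points see the maximum of $h$. Put $x_q:=\frac1d(\omega_{c_1}+\dots+\omega_{c_q})$, so that $x_0=0$ and $x_N=\lambda$. Then
\begin{equation}\label{eq:point}
x_{q-1}\in H_{\beta_i,l_i}\qquad\text{for all $i$ in block $q$.}
\end{equation}
Indeed, $l_i$ counts the earlier occurrences of $\beta_i$, and a complete factor $\Gamma(c)$ contains $\beta$ exactly $\inner{\omega_c}{\beta^\vee}$ times. No block repeats a root. Finally, each root $\beta$ of $\Gamma_r(c)$ occurs once in $\Gamma_l(c)$, and $\frac12\inner{\omega_c}{\beta^\vee}=1$.

Fix a walk and an index $p$. By \eqref{eq:point}, the point $u_i(x_{q-1})$ is constant for $i_{q-1}\le i\le i_q$. Since $u_{i_q}$ has linear part $w_{i_q}$, induction gives
\begin{equation}\label{eq:weight}
u_{i_q}(x_q)=\tfrac1d\bigl(\wt(C_1)+\dots+\wt(C_q)\bigr).
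\end{equation}
Let $y_q$ be the pairing of this point with $\alpha^\vee$, and regard the position $m+1$ as block $N+1$. We obtain the following two facts. The first is Lenart's height counting lemma \cite{Le10,Le11}, and the second holds because $\omega_{c_q}$ is dominant.
\begin{itemize}
\item[(Y1)] If $i\in\widehat I$ lies in block $q$, then $h_{i-1}=L_i=y_{q-1}$.
\item[(Y2)] The difference $y_q-y_{q-1}=\frac1d\inner{w_{i_q}\omega_{c_q}}{\alpha^\vee}$ is zero or has the sign $\sigma_{i_q}$.
\end{itemize}

\begin{proposition}\label{prop:compare}
Let $T=\sfill(\bw)$.
\begin{enumerate}
\item The $p$-signature of $T$ is the signature of $t_1\cdots t_m$ with each sign repeated $d$ times.
\item Suppose that $f_p$ reverses the letter $t_k$ of $\bw$. Then $\sfill(f_p(\bw))$ equals $f_p^d(T)$ if $k\ge1$, and equals $T$ if $k=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show by induction on $q$ that
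\begin{equation}\label{eq:bound}
y_q\le\max(h_0,\dots,h_{i_q}).
\end{equation}
We have $y_0=h_0=0$. If $\sigma_{i_q}=-$, then $y_q\le y_{q-1}$ by (Y2). If $\sigma_{i_q}=+$, let $i$ be the first position after $i_q$ with a nonzero letter, or $m+1$ if there is none, and let it lie in block $q'$. Then $i\in\widehat I$ by (W2), and $\sigma_j=+$ for $i_q\le j<i$. So (Y2) and (Y1) give $y_q\le\dots\le y_{q'-1}=h_{i-1}=h_{i_q}$. This proves \eqref{eq:bound}.

By \eqref{eq:bound}, (W3), and (Y1), we have $\max_qy_q=M$ and $y_N=h_m$. Now cancel within each column of $T$. By (E), the partial sums of the remaining word move monotonically from $dy_{q-1}$ to $dy_q$ along column $q$. Hence (1) follows from (S1).

For (2), let $k'$ be as in Definition~\ref{def:walkop}, and let it lie in block $q_2$. Let $q_1$ be the block containing $k$, with $q_1:=1$ if $k=0$. The operator $f_p$ applies $s_p$ to the columns $C_q$ with $q_1\le q<q_2$, and keeps the others. For these $q$ we have $\sigma_{i_q}=+$. Thus
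\[
y_{q_1-1}\le y_{q_1}\le\dots\le y_{q_2-1}=h_{k'-1}=M.
\]
If $k=0$, then $M=0=y_0$. All the terms are then equal, so $s_p$ fixes these columns.

If $k\ge1$, then $k\in I$ and $k$ is the first index with $h_k=M$. So $y_{q_1-1}=M-1$ by (Y1), and $y_q\le M-1$ for all $q<q_1$ by \eqref{eq:bound}. Therefore the columns with $q_1\le q<q_2$ contribute exactly $d$ pluses and no minuses, and these pluses set the last $d$ records. They are the signs that $f_p^d$ reverses. By (E), reversing them applies $s_p$ to these columns.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extended}]
The constant walk $(1,\dots,1)$ has filling $\widehat{b_\circ}$, where $b_\circ\in B$ consists of the columns $\{1,\dots,\lambda_i'\}$. The set $\{\widehat b:b\in B\}\cup\{\Bzero\}$ is stable under $e_p^d$ and $f_p^d$. By Propositions~\ref{prop:connected} and~\ref{prop:compare}\,(2), it contains the filling of every walk. So $\Psi$ is well defined.

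By Proposition~\ref{prop:compare}\,(1), the word $t_1\cdots t_m$ has the same signature as $b$. The $p$-words of $\bw$ and $\Psi(\bw)$ both put the sign $\sgn_p(w_0)$ in front. Hence each of $e_p,f_p$ is nonzero on $\bw$ exactly when it is nonzero on $\Psi(\bw)$. Moreover, $f_p$ reverses the first sign of one word exactly when it does so for the other. By Proposition~\ref{prop:compare}\,(2), $\Psi$ commutes with $f_p$, and therefore with $e_p$. In particular, $f_p$ is a bijection between the fibers of $\Psi$ over the two ends of any $p$-arrow. So the size of the fiber is constant on each connected component of $W\otimes B$.

Suppose first that $B=B^{c,1}$. If $\sgn_p(w)=+$, then applying $f_p$ as often as possible takes $w\otimes b$ to some $s_pw\otimes b'$. By Lemma~\ref{lem:reach}, every vertex is thus connected to some $1\otimes b''$. For $p\ne0$ we have $\sgn_p(1)=+$, so every $p$-arrow of $B$ gives a $p$-arrow of $1\otimes B$. These arrows connect $1\otimes b''$ to $1\otimes b_\circ$. Hence $W\otimes B$ is connected. A walk in the fiber over $1\otimes b_\circ$ has weight $\lambda$ by \eqref{eq:weight}, so this fiber is a single point by Lemma~\ref{lem:top}. Therefore $\Psi$ is a bijection.

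In general, a walk for $\Gamma$ is a succession of walks for $\Gamma(\lambda_1'),\Gamma(\lambda_2'),\dots$, each starting where the previous one ends. Its filling is the concatenation of theirs. Given $w_0$ and $b$, the case of one factor shows that these pieces exist and are unique, one after another.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the proof of Theorem~\ref{thm:operators}, $\A(\Gamma)$ is the subgraph of $\W(\Gamma)$ induced on the walks with $w_0=1$. By Theorem~\ref{thm:extended}, it is isomorphic to the subgraph of $W\otimes B$ induced on $1\otimes B$. For $p\ne0$ the first sign is $+$, so this subgraph has all the $p$-arrows of $B$. For $p=0$ the first sign is $-$, and it cancels the leftmost plus in the signature of $b$. So the arrow $b\to f_0(b)$ remains exactly when $\varphi_0(b)\ge2$. Finally, $\mu(J)=\frac1d\wt(\widehat b)=\wt(b)$ by \eqref{eq:weight}.
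\end{proof}

\begin{remarks}
(1) The walks also realize the arrows of $B$ that are missing from $\A(\Gamma)$. If $\sgn_0(w)=+$, then every $0$-arrow of $B$ occurs among the walks starting at $w$.

(2) The order of the roots inside a block played no role, as long as $\Gamma(c)$ is an $\omega_c$-chain. Neither did the order of the column heights. Both theorems of this section therefore hold for any order of the tensor factors, with the chains $\Gamma(c)$ concatenated in that order.
\end{remarks}

\end{document}
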